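\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbb U}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Penrose inequality for graphs]{A short proof of the Penrose inequality
for graphs over Kottler space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Penrose inequality of Ge, Wang, Wu and Xia for
asymptotically locally hyperbolic graphs over Kottler space, and of the weighted
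Alexandrov--Fenchel inequality behind it, with its equality case. We use the
inverse mean curvature flow, but no decay estimates for it, no Heintze--Karcher
inequality and no Beckner inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality bounds the mass of an asymptotically flat
manifold of nonnegative scalar curvature from below in terms of the area of its
horizon. In dimension three it is due to Huisken--Ilmanen \cite{HI} and Bray
\cite{Bray}. Lam \cite{Lam} noticed that for graphs over $\R^n$ the divergence
theorem reduces it to Minkowski's inequality for the total mean curvature. His
method was carried over to graphs over hyperbolic space by
Dahl--Gicquaud--Sakovich \cite{DGS} and de Lima--Gir\~ao \cite{dLG2}, and to
graphs over locally hyperbolic spaces in \cite{dLG3}. Ge, Wang, Wu and Xia
\cite{GWWX} then treated graphs over Kottler space, whose mass may be negative.
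The purpose of this paper is to give a simpler proof of their theorem.

Let $n\ge3$ and $\kappa\in\{-1,0,1\}$, and let $(N^{n-1},\hat g)$ be a closed
connected space form of curvature $\kappa$ and area $\vartheta$. Fix a number $m$
with
\[
m\ge0\ \text{ if }\kappa\ge0,\qquad
m\ge m_c:=-\frac{(n-2)^{(n-2)/2}}{n^{n/2}}\ \text{ if }\kappa=-1 .
\]
Put $\Phi(\rho)=\rho^n+\kappa\rho^{n-2}$, and let $\rho_0\ge0$ be the largest
solution of $\Phi(\rho_0)=2m$. The \emph{Kottler space} is
$P_{\kappa,m}=(\rho_0,\infty)\times N$ with the metric
\[
\bar g=\frac{d\rho^2}{V^2}+\rho^2\hat g,\qquad
V=\sqrt{\rho^2+\kappa-2m\rho^{2-n}} .
\]
For $m=0$ we write $b$ and $V_0$ in place of $\bar g$ and $V$. The metric $b$ has
curvature $-1$ and is the reference metric for the mass of
Chru\'sciel--Herzlich \cite{CH}.

\begin{defi}
A manifold $(\cM^n,g)$ is \emph{asymptotically locally hyperbolic} (ALH) if the
complement of a compact set is identified with $(\rho_1,\infty)\times N$ in such a
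way that $|g-b|_b+|\nabla^bg|_b=O(\rho^{-\alpha})$ for some $\alpha>n/2$, and
$V_0(R_g+n(n-1))$ is integrable there. Its mass is
\[
m_{(\cM,g)}=c_n\lim_{\rho\to\infty}\int_{N_\rho}\bU_b(g-b)(\nu)\,d\mu,
\qquad c_n=\frac1{2(n-1)\vartheta},
\]
where $N_\rho=\{\rho\}\times N$ has outer normal $\nu$ and, all operations being
those of $b$,
\[
\bU_b(e)=V_0(\dv e-d\tr e)+(\tr e)\,dV_0-e(\nabla V_0,\cdot).
\]
\end{defi}

Give $Q=\R\times P_{\kappa,m}$ the metric $\tilde g=V^2dt^2+\bar g$. Let
$\Sigma\subset P_{\kappa,m}$ be a closed hypersurface which bounds a region
$\Omega$ together with $\{\rho=\rho_0\}$. The graph $\cM\subset Q$ of a function
$f$ on the exterior of $\Omega$ has the induced metric
$g=\bar g+V^2df\otimes df$. We call $\cM$ an \emph{ALH graph with horizon
$\Sigma$} if $g$ is ALH, $f$ is constant on $\Sigma$, and $|\bn f|\to\infty$ at
$\Sigma$. It is understood that $\cM$ is a smooth hypersurface with boundary, and
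that the chart at infinity is the projection to $P_{\kappa,m}$.

The following three theorems are the main results of \cite{GWWX}. In them $H$ is
the mean curvature of $\Sigma$ in $P_{\kappa,m}$ with respect to the outer normal.

\begin{theo}\label{thm:mass}
If $\cM$ is an ALH graph with horizon $\Sigma$ and upward unit normal $\xi$, then
\[
m_{(\cM,g)}=m+c_n\int_{\cM}\langle\partial_t,\xi\rangle\,(R_g+n(n-1))\,dV_g
+c_n\int_\Sigma VH\,d\mu .
\]
\end{theo}

We call $\Sigma$ \emph{star-shaped} if it is a smooth graph over $N$, and a
\emph{slice} if it is one of the $N_\rho$.

\begin{theo}\label{thm:mink}
If $\Sigma\subset P_{\kappa,m}$ is star-shaped and $H>0$, then
\[
\int_\Sigma VH\,d\mu\ge(n-1)\vartheta\left(
\Big(\frac{|\Sigma|}{\vartheta}\Big)^{\frac n{n-1}}
+\kappa\Big(\frac{|\Sigma|}{\vartheta}\Big)^{\frac{n-2}{n-1}}
-\rho_0^n-\kappa\rho_0^{n-2}\right),
\]
with equality exactly for slices.
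\end{theo}

Leaving the boundary $\{\rho=\rho_0\}$ out of $P_{\kappa,m}$ loses nothing. When
it is present it is totally geodesic, so a hypersurface with $H>0$ cannot touch
it.

\begin{theo}\label{thm:penrose}
Let $\cM$ be an ALH graph with $R_g\ge-n(n-1)$ whose horizon $\Sigma$ is
star-shaped and has $H>0$. Then
\[
m_{(\cM,g)}\ge\frac12\left(\Big(\frac{|\Sigma|}{\vartheta}\Big)^{\frac n{n-1}}
+\kappa\Big(\frac{|\Sigma|}{\vartheta}\Big)^{\frac{n-2}{n-1}}\right).
\]
The Kottler spaces $P_{\kappa,m'}$, $m'>m$, give equality.
\end{theo}

The difficulty lies in Theorem \ref{thm:mink}. Its proof in \cite{GWWX}, which
builds on Brendle--Hung--Wang \cite{BHW} and on \cite{dLG2}, runs the inverse mean
curvature flow and has three stages. First come decay estimates for the gradient,
the mean curvature and the second fundamental form. Next, the inequality of
\cite{BHW} is extended to Kottler space, using Brendle's Heintze--Karcher
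inequality \cite{Brendle} and a second order expansion at infinity. Finally there
is a second monotone quantity, a case distinction and another expansion. For
$\kappa=1$ both limits are evaluated with Beckner's inequality \cite{Beckner}.
More recently, Harvie--Wang \cite{HW} treated outer-minimizing surfaces for $n=3$,
again by the Heintze--Karcher inequality and the asymptotics of the flow. The
locally constrained flow of Scheuer--Xia \cite{SX} leads to different inequalities
when $m>0$. The flow-free arguments of \cite{BH,WW,LL} concern, respectively,
hyperbolic space and Minkowski spacetime under stronger convexity assumptions, and
surfaces in $\R^3$.

Our proof does without all three stages. We attach three radii to $\Sigma$: those
of the slices with the same area ($r$), the same weighted volume $\int_\Omega V$
($\tau$), and the same value of $\int_\Sigma VH$ ($\sigma$). The claim is that
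$\sigma\ge r$. We first prove $\sigma\ge\tau$. For $\kappa\le0$ this is a single
integration by parts and needs no flow. For $\kappa=1$ the same integration by
parts lets us absorb the mass term in a Cauchy--Schwarz inequality, after which
the Euclidean isoperimetric inequality applies. Once $\sigma\ge\tau$ is known,
$\sigma/r$ is nonincreasing along the flow, and a comparison of growth rates shows
that it cannot drop below $1$.

These arguments, in Section \ref{sec:mink}, are the new part of the paper. The
mass formula in Section \ref{sec:mass} follows the method of
\cite{Lam,dLG1,DGS,GWWX}. The existence of the flow and the variation of
$\int VH$ in Section \ref{sec:flow} are known from \cite{BHW,GWWX,Scheuer}. We
include proofs of all of these. Apart from standard geometric identities, we quote
only standard parabolic theory and, for $\kappa=1$, the isoperimetric inequality
in $\R^n$.

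\section{Kottler space and its star-shaped hypersurfaces}

We write $\bn$ and $\bar\Delta$ for the connection and Laplacian of $\bar g$.
Recall that Kottler space is static and that $Q$ is Einstein:
\begin{equation}\label{static}
(\bar\Delta V)\bar g-\bn^2V+V\Ric_{\bar g}=0,\qquad \Ric_{\tilde g}=-n\tilde g .
\end{equation}
The function $\Phi$ satisfies
\begin{equation}\label{Phi}
\rho^{n-2}V^2=\Phi(\rho)-2m,\qquad \rho\,\Phi'(\rho)=(n-2)\Phi(\rho)+2\rho^n .
\end{equation}
Moreover $\Phi'>0$ on $(\rho_0,\infty)$. This is clear for $\kappa\ge0$. For
$\kappa=-1$, the only positive critical point of $\Phi$ is its minimum point
$\sqrt{(n-2)/n}$, where $\Phi=2m_c$, and this point is at most $\rho_0$.

Introduce the radial coordinate $\varphi$ by $d\varphi=d\rho/(\rho V)$, so that
$\bar g=\rho^2(d\varphi^2+\hat g)$. A dot denotes $d/d\varphi$. Thus
\[
\dot\rho=\rho V,\qquad \dot V=\rho^2+(n-2)m\rho^{2-n}.
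\]

\begin{lemm}\label{lem:sign}
We have $\dot V>0$. If $\kappa\le0$, then $\dot V\ge V^2$.
\end{lemm}

\begin{proof}
If $\kappa=1$, then $m\ge0$ and the claim is obvious. If $\kappa\le0$, the
function $\rho^{n-2}(\dot V-V^2)=nm-\kappa\rho^{n-2}$ is nondecreasing, and its
value at $\rho_0$ is $\frac12\rho_0\Phi'(\rho_0)\ge0$.
\end{proof}

A star-shaped hypersurface $\Sigma$ is the graph of a function $\varphi$ on $N$,
and we regard $\rho$ and $V$ on $\Sigma$ as functions on $N$. Let $D$ be the
connection of $\hat g$, let $dx$ be its volume measure divided by $\vartheta$, and
put
\[
v=\sqrt{1+|D\varphi|^2},\qquad h=\frac H{n-1}.
\]
The outer normal, area element and mean curvature of $\Sigma$ are given by
\begin{equation}\label{graph}
\nu=\frac{\partial_\varphi-D\varphi}{\rho v},\qquad
d\mu=\vartheta\rho^{n-1}v\,dx,\qquad
\rho h=\frac Vv-\frac1{n-1}\dv_{\hat g}\frac{D\varphi}v .
\end{equation}
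Define $r,\tau>\rho_0$ and $E$ by
\begin{equation}\label{radii}
r^{n-1}=\int_N\rho^{n-1}v\,dx,\qquad
\tau^n=\int_N\rho^n\,dx,\qquad
E=2m+\int_N\rho^{n-1}Vhv\,dx .
\end{equation}
Then $|\Sigma|=\vartheta r^{n-1}$, $n\int_\Omega V=\vartheta(\tau^n-\rho_0^n)$ and
$\int_\Sigma VH\,d\mu=(n-1)\vartheta(E-2m)$. So the inequality of Theorem
\ref{thm:mink} reads
\[
E\ge\Phi(r).
\]
For the slice $N_\rho$ we have $r=\tau=\rho$ and $E=\Phi(\rho)$.

\section{The mass of ALH graphs}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
For a vector field $Y$ on $P_{\kappa,m}$ put
\[
\cF(Y)=\dv_{\bar g}(VY)\,Y-V\bn_YY-|Y|^2\bn V .
\]
Then $\cF(uY)=u^2\cF(Y)$ for every function $u$. Take $Y=V\bn f$,
$W=\sqrt{1+|Y|^2}$ and $Z=Y/W$. Let $\bU_{\bar g}$ be defined like $\bU_b$, using
$\bar g$ and $V$. Expanding both sides shows that $\bU_{\bar g}(V^2df\otimes df)$
is dual to $V^2\cF(\bn f)=W^2\cF(Z)$.

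\emph{The mass as a flux.} Split $g-b=(\bar g-b)+V^2df\otimes df$. The first term
is $\epsilon\,d\rho^2/V_0^2$ with $\epsilon=2m\rho^{2-n}/V^2$. Hence
$\bU_b(\bar g-b)(\nu)=(n-1)\epsilon V_0^2/\rho$, which contributes $m$ to the
mass. For the second term we may assume $\alpha\le n$. Then $V^2df\otimes df$,
$\bar g-b$ and $V/V_0-1$ are $O(\rho^{-\alpha})$, together with their first
derivatives. Passing from $(b,V_0)$ to $(\bar g,V)$ and dividing by $W^2$
therefore changes the integral over $N_\rho$ by $O(\rho^{n-2\alpha})=o(1)$. So
\begin{equation}\label{flux}
m_{(\cM,g)}=m+c_n\lim_{\rho\to\infty}\int_{N_\rho}\langle\cF(Z),\nu\rangle\,d\mu .
\end{equation}

\emph{A divergence identity.} Let $B=-\tilde\nabla\xi$ be the shape operator of
$\cM$ and $T$ the tangential part of $\partial_t$. Put $J=(\tr B)T-BT$. Since $Q$
is Einstein, $(\tr B)I-B$ is divergence free by the Codazzi equation. Since
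$\partial_t$ is Killing, the symmetric part of $\nabla T$ is
$\langle\partial_t,\xi\rangle B$. With the Gauss equation this gives
\begin{equation}\label{divJ}
\dv_gJ=\langle\partial_t,\xi\rangle\big((\tr B)^2-|B|^2\big)
=\langle\partial_t,\xi\rangle\,(R_g+n(n-1)).
\end{equation}

\emph{The boundary terms.} We have $\xi=(VW)^{-1}\partial_t-Z$, which we extend
independently of $t$, and $T=\partial_t-(V/W)\xi$. Let $\pi:Q\to P_{\kappa,m}$ be
the projection. From $\tilde\nabla_{\partial_t}\partial_t=-V\bn V$ and
$\tilde\nabla_{\partial_t}Z=\tilde\nabla_Z\partial_t=V^{-1}Z(V)\partial_t$ we get
\[
\pi_*T=\frac VWZ,\qquad \tr B=\frac{\dv_{\bar g}(VZ)}V,\qquad
\pi_*BT=\frac{V\bn_ZZ+|Z|^2\bn V}W .
\]
Hence $W\pi_*J=\cF(Z)$. As $dV_g=W\,dV_{\bar g}$, the integral in \eqref{flux} is
the flux of $J$ through the part of $\cM$ above $N_\rho$. Along $\Sigma$ the graph
is vertical. There its inward conormal is $\eta=\pm\partial_t/V$, while
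$\xi=\mp\nu$ and $T=\pm V\eta$. Thus $\langle J,\eta\rangle=\pm V\tr_\Sigma B=VH$.
Integrating \eqref{divJ} over $\cM$ and using \eqref{flux} proves the theorem.
\end{proof}

\section{Inverse mean curvature flow}\label{sec:flow}

Let $\Sigma$ be star-shaped with $H>0$. We normalize the inverse mean curvature
flow $\Sigma_s$ starting from $\Sigma$ by
\[
\partial_sX=\frac\nu h .
\]
Let $A$, $\nabla$ and $\Delta$ be the shape operator, connection and Laplacian of
$\Sigma_s$. The usual variation formulas give
\begin{equation}\label{var}
\partial_s\,d\mu=(n-1)\,d\mu,\qquad
\partial_sH=-\Delta\frac1h-\frac{|A|^2+\Ric_{\bar g}(\nu,\nu)}h .
\end{equation}
By \eqref{graph}, for graphs the flow is equivalent to the parabolic equation
\begin{equation}\label{scalar}
\partial_s\varphi=\frac v{\rho h}
=\frac{v^2}{V-\frac1{n-1}\big(\hat g^{ij}-v^{-2}\varphi^i\varphi^j\big)D_iD_j\varphi}.
\end{equation}

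\begin{prop}\label{prop:flow}
The flow exists for all $s\ge0$. Each $\Sigma_s$ is star-shaped with $H>0$, and
$\min_{\Sigma_s}\rho\ge e^s\min_\Sigma\rho$.
\end{prop}

\begin{proof}
Let $[0,S)$ be the maximal interval on which \eqref{scalar} has a smooth solution
with $h>0$. By \eqref{scalar}, $\partial_s\rho=\rho V\partial_s\varphi$ is at least
$\rho$ at a spatial minimum of $\varphi$ and at most $\rho$ at a spatial maximum.
So
\[
e^s\min_\Sigma\rho\le\rho\le e^s\max_\Sigma\rho .
\]
Suppose that $S<\infty$. Then the flow stays in a compact subset of
$P_{\kappa,m}$. Constants below may depend on $S$.

Since $\dot V>0$, the right side of \eqref{scalar} is decreasing in $\varphi$.
Differentiating in $s$ and applying the maximum principle, we find that
$\max\partial_s\varphi$ is nonincreasing. Hence $1\le v\le Ch$. At a spatial
maximum of $h$, \eqref{var} gives $\partial_sh\le C/h$, so $h\le C$. Thus $v$, $h$
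and $1/h$ are bounded.

Put $\cL=\frac1{n-1}\partial_s-H^{-2}\Delta$. The variation formula for $A$ and
Simons' identity give
\begin{align*}
\cL A&=H^{-2}|A|^2A-2H^{-1}A^2-2H^{-3}\nabla H\otimes\nabla H+O(1+|A|),\\
\cL H&=-H^{-1}|A|^2-2H^{-3}|\nabla H|^2+O(1),
\end{align*}
where the error terms come from the ambient curvature. The cubic terms cancel in
the evolution of $HA$, as in \cite{HI2}:
\[
\cL(HA)\le-2A^2-2H^{-3}\nabla_{\nabla H}(HA)+C(1+|A|)I .
\]
Since $H>0$, the norm $|A|$ is at most a constant times the largest eigenvalue of
$A$. So the maximum principle bounds the largest eigenvalue of $HA$, and hence
$|A|$.

Thus $\varphi$ is bounded in $C^2$, and \eqref{scalar} is uniformly parabolic along
the solution, with a right side that is convex in $D^2\varphi$. Under these
conditions Krylov's theorem \cite[\S5.5]{Krylov} gives a uniform parabolic
H\"older estimate for $D^2\varphi$ and $\partial_s\varphi$, and Schauder theory
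bounds all higher derivatives. The solution therefore extends beyond $S$, a
contradiction.
\end{proof}

From now on the quantities \eqref{radii} of $\Sigma_s$ are regarded as functions
of $s$.

\begin{lemm}\label{lem:evol}
Along the flow,
\begin{equation}\label{evol}
r'=r,\qquad \tau^{n-1}\tau'=\int_N\frac{\rho^{n-1}Vv}h\,dx,\qquad
E'\le(n-2)E+2\tau^n .
\end{equation}
\end{lemm}

\begin{proof}
The two equations follow from \eqref{var} and \eqref{scalar}. Let
$p=\langle\bn V,\nu\rangle=\dot V/(\rho v)$. By \eqref{static},
$\Delta V=-V\Ric_{\bar g}(\nu,\nu)-Hp$. Using \eqref{var}, an integration by parts
and $|A|^2\ge H^2/(n-1)$, we obtain
\[
\frac d{ds}\int_{\Sigma_s}VH\,d\mu
=\int_{\Sigma_s}\frac{V(H^2-|A|^2)+2Hp}h\,d\mu
\le\int_{\Sigma_s}\big((n-2)VH+2(n-1)p\big)\,d\mu .
\]
Now divide by $(n-1)\vartheta$ and use
$\int_{\Sigma_s}p\,d\mu=\vartheta\int_N\rho^{n-2}\dot V\,dx
=\vartheta(\tau^n+(n-2)m)$.
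\end{proof}

\section{Minkowski type inequalities}\label{sec:mink}

In this section $\Sigma$ is star-shaped with $H>0$. We begin with two consequences
of a weighted form of the classical Minkowski formula; compare
\cite[Section~2]{Brendle}.

\begin{lemm}\label{lem:parts}
We have
\begin{gather}
E\ge2m+\int_N\rho^{n-2}\Big(V^2v+\frac{\dot V-V^2}{n-1}\Big(v-\frac1v\Big)\Big)dx,
\label{first}\\
\int_N\frac{\rho h}V\,dx\le1 .\label{second}
\end{gather}
\end{lemm}

\begin{proof}
Multiply the last formula in \eqref{graph} by a function $k=k(\rho)$ and integrate
by parts. Since $|D\varphi|^2=v^2-1$,
\[
\int_Nk\rho h\,dx=\int_N\Big(\frac{kV}v+\frac{\dot k}{n-1}\Big(v-\frac1v\Big)\Big)dx .
\]
For $k=\rho^{n-2}V$ we have $\dot k=\rho^{n-2}((n-2)V^2+\dot V)$, and the left side
is at most $E-2m$ because $h\le hv$. This gives \eqref{first}. For $k=1/V$ we have
$\dot k<0$, which gives \eqref{second}.
\end{proof}

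Next we compare $\Sigma$ with the slice of the same weighted volume. For
hyperbolic space the following inequality is due to Scheuer--Xia \cite{SX}, who
proved it by a different method. The comparison with a Euclidean radial graph in
the proof is also known in hyperbolic space, where it yields the weighted
isoperimetric inequality of \cite{SX} and Li--Xu \cite{LX}. The new point for
$\kappa=1$ is that \eqref{second} makes the mass drop out.

\begin{prop}\label{prop:vol}
We have $E\ge\Phi(\tau)$, with equality only for slices.
\end{prop}

\begin{proof}
Slices give equality, so assume that $\Sigma$ is not a slice.

\emph{Case $\kappa\le0$.} Here $\dot V\ge V^2$ by Lemma \ref{lem:sign}, and
$v\not\equiv1$. So \eqref{first}, \eqref{Phi} and H\"older's inequality give
\begin{equation}\label{neg}
E>2m+\int_N\rho^{n-2}V^2\,dx=\tau^n+\kappa\int_N\rho^{n-2}\,dx\ge\Phi(\tau).
\end{equation}

\emph{Case $\kappa=1$.} Put $a=\rho^{n-2}\sqrt{\rho^2+|D\rho|^2}$. Lift $\rho$ to
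the universal cover $\mathbb S^{n-1}$ of $N$, which does not change averages. Then
$a$ is the area element of the boundary of $\{|y|<\rho(y/|y|)\}\subset\R^n$, and
the isoperimetric inequality for this domain says that
\[
\int_Na\,dx\ge\tau^{n-1}.
\]
Since $D\rho=\rho VD\varphi$, we also have
$\rho^{2n-2}V^2v^2=\rho^{2n}+a^2-2m\rho^n$.

Now run the flow. We apply in turn \eqref{second} and \eqref{evol}, the
Cauchy--Schwarz inequality, $v\ge1$, and the triangle inequality for the
$\R^2$-valued function $(\rho^n,a)$. As $m\ge0$, we get
\begin{align*}
E\,\tau^{n-1}\tau'
&\ge\int_Nh\Big(\rho^{n-1}Vv+\frac{2m\rho}V\Big)dx\,\int_N\frac{\rho^{n-1}Vv}h\,dx\\
&\ge\Big(\int_N\sqrt{\rho^{2n-2}V^2v^2+2m\rho^nv}\;dx\Big)^2\\
&\ge\Big(\int_N\sqrt{\rho^{2n}+a^2}\;dx\Big)^2
\ \ge\ \tau^{2n}+\Big(\int_Na\,dx\Big)^2\ \ge\ \tau^n\Phi(\tau).
\end{align*}
So $E\tau'\ge\tau\Phi(\tau)$. This is strict at $s=0$. Indeed, equality in the
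triangle inequality would make $a/\rho^n$ constant, but $a/\rho^n=1/\rho$ both at
the maximum and at the minimum of $\rho$.

By \eqref{evol} and \eqref{Phi}, the positive function $q=E/\Phi(\tau)$ therefore
satisfies
\[
q'\le\frac{(n-2)E+2\tau^n-\tau\Phi'(\tau)}{\Phi(\tau)}=(n-2)(q-1),
\]
strictly at $s=0$. Hence
\[
q(0)-1>\lim_{s\to\infty}e^{-(n-2)s}(q(s)-1)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
Slices give equality. Let $\Sigma$ not be a slice, and run the flow. Since
$E>2m=\Phi(\rho_0)$, we can define $\sigma(s)>\rho_0$ by $\Phi(\sigma)=E$. We must
show that $\sigma(0)>r(0)$. By Proposition \ref{prop:vol}, $\tau\le\sigma$ for all
$s$, strictly at $s=0$. So \eqref{evol} and \eqref{Phi} give
\[
\Phi'(\sigma)\sigma'\le(n-2)\Phi(\sigma)+2\tau^n\le\sigma\Phi'(\sigma).
\]
Thus $\sigma/r$ is nonincreasing, and its derivative at $s=0$ is negative.

Suppose that $\sigma(0)\le r(0)$. Then there is $\theta<1$ such that
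$\tau\le\sigma\le\theta r$ for all $s\ge1$. By Proposition \ref{prop:flow} we have
$\rho\ge cr$ on $\Sigma_s$, with $c>0$ independent of $s$. Hence, by H\"older's
inequality, for $s\ge1$,
\begin{align*}
\int_N\rho^nv\,dx-\tau^n&\ge cr\int_N\rho^{n-1}(v-1)\,dx\\
&\ge cr\,(r^{n-1}-\tau^{n-1})\ge c\,(1-\theta^{n-1})\,\tau^n .
\end{align*}
Both $V^2$ and $\dot V$ equal $\rho^2+O(1)$ for large $\rho$. So \eqref{first}
shows that $E\ge(1-o(1))\int_N\rho^nv\,dx$ as $s\to\infty$. It follows that
$E\ge(1+\delta)\tau^n$ for some $\delta>0$ and all large $s$. For such $s$,
\eqref{evol} gives
\[
E'\le\Big(n-\frac{2\delta}{1+\delta}\Big)E ,
\]
so $e^{-ns}E\to0$. But for large $s$ we also have
$E\ge\tau^n\ge c^nr(0)^ne^{ns}$, a contradiction.
\end{proof}

\begin{rema}
The inequality of \cite{BHW} and its extension in \cite{GWWX} state that
$E\ge\tau^n+\kappa r^{n-2}$. Here they come out as a by-product. For $\kappa=1$
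use $E\ge\Phi(\max\{\tau,r\})$. For $\kappa\le0$ use \eqref{neg} and
$\int_N\rho^{n-2}dx\le r^{n-2}$.
\end{rema}

\begin{proof}[Proof of Theorem \ref{thm:penrose}]
Since $\langle\partial_t,\xi\rangle=V/W>0$ in the interior of $\cM$, Theorems
\ref{thm:mass} and \ref{thm:mink} give
\[
m_{(\cM,g)}\ge m+c_n\int_\Sigma VH\,d\mu=\tfrac12E\ge\tfrac12\Phi(r).
\]
For $m'>m$, let $V_1$ be the potential of $P_{\kappa,m'}$, and define
$\rho_*>\rho_0$ by $\Phi(\rho_*)=2m'$. Then $P_{\kappa,m'}$ is the graph over
$\{\rho>\rho_*\}$ of a radial function $f$ with
$V^2(df/d\rho)^2=V_1^{-2}-V^{-2}$. Its horizon is the slice $N_{\rho_*}$ and its
scalar curvature is $-n(n-1)$, so both inequalities above are equalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and
the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

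\bibitem{BH} S. Bi and Y. Hu, \emph{A Reilly approach to weighted curvature
integral inequalities in hyperbolic space}, arXiv:2611.02882.

\bibitem{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the
positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.

\bibitem{Brendle} S. Brendle, \emph{Constant mean curvature surfaces in warped
product manifolds}, Publ. Math. IH\'ES 117 (2013), 247--269.

\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, \emph{A Minkowski inequality
for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl.
Math. 69 (2016), 124--144.

\bibitem{CH} P. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically
hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003), 231--264.

\bibitem{DGS} M. Dahl, R. Gicquaud and A. Sakovich, \emph{Penrose type
inequalities for asymptotically hyperbolic graphs}, arXiv:1201.3321.

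\bibitem{dLG1} L. L. de Lima and F. Gir\~ao, \emph{The ADM mass of asymptotically
flat hypersurfaces}, arXiv:1108.5474.

\bibitem{dLG2} L. L. de Lima and F. Gir\~ao, \emph{An Alexandrov--Fenchel-type
inequality in hyperbolic space with an application to a Penrose inequality},
arXiv:1209.0438.

\bibitem{dLG3} L. L. de Lima and F. Gir\~ao, \emph{A Penrose inequality for
asymptotically locally hyperbolic graphs}, preprint, 2013.

\bibitem{GWWX} Y. Ge, G. Wang, J. Wu and C. Xia, \emph{A Penrose inequality for
graphs over Kottler space}, arXiv:1309.6248.

\bibitem{HW} B. Harvie and Y.-K. Wang, \emph{On the geometry and uniqueness of
asymptotically locally hyperbolic static vacuum black holes}, arXiv:2509.18026.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and
the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{HI2} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse
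mean curvature flow}, J. Differential Geom. 80 (2008), 433--451.

\bibitem{Krylov} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of
the second order}, Reidel, Dordrecht, 1987.

\bibitem{Lam} M.-K. G. Lam, \emph{The graphs cases of the Riemannian positive mass
and Penrose inequalities in all dimensions}, arXiv:1010.4256.

\bibitem{LX} H. Li and B. Xu, \emph{A class of weighted isoperimetric inequalities
in hyperbolic space}, arXiv:2210.12632.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces},
arXiv:2612.06212.

\bibitem{Scheuer} J. Scheuer, \emph{The inverse mean curvature flow in warped
cylinders of non-positive radial curvature}, arXiv:1312.5662.

\bibitem{SX} J. Scheuer and C. Xia, \emph{Locally constrained inverse curvature
flows}, arXiv:1708.06125.

\bibitem{WW} J. Wan and Y. Wang, \emph{The Gibbons--Penrose inequality in
Minkowski spacetime}, arXiv:2611.08609.

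\end{thebibliography}

\end{document}
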